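\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Dy}{\mathcal D_{\rm yes}}
\newcommand{\Dn}{\mathcal D_{\rm no}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{Many flips, many rounds: adaptive hardness of testing\\ $k$-monotonicity and order patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function on $\zo^n$ is $k$-monotone if no ascending chain carries $k+1$ alternating values starting with $1$. Monotonicity ($k=1$) is testable with $\tilde O(\sqrt n)$ queries. Grigorescu, Kumar and Wimmer proved that $2$-monotonicity needs $2^{\Omega(\sqrt n)}$ queries if the tester is both non-adaptive and one-sided. They also asked which order patterns are this hard to test on the hypercube, and whether most patterns need $2^{\Omega(n)}$ queries. We prove the following.
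\begin{enumerate}
\item For every fixed $k\ge2$, testing $k$-monotonicity stays exponentially hard with two-sided error and polynomially many rounds of adaptivity. At constant distance, $n^{1/2-\delta}$ rounds require $2^{n^{\Omega(\delta)}}$ queries. At distance $n^{-1/2+\delta}$, the same holds for $n^{1-2\delta}$ rounds.
\item Every non-monotone order pattern has query complexity $n^{\Theta(\sqrt n)}$ on the hypercube, even for fully adaptive two-sided testers. Every pattern of length at least $3$ needs $2^{\Omega(\sqrt n)}$ non-adaptive queries, and no pattern needs more than $n^{O(\sqrt n)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A property tester must decide, from few queries, whether a function has a property or is far from having it. Monotonicity, which forbids a single descent, is among the best understood properties in this model. Forbidding a longer pattern leads to $k$-monotonicity \cite{CGGKW} and to pattern freeness \cite{NRRS}. On the hypercube, Grigorescu, Kumar and Wimmer \cite{GKW} found that the first step beyond monotonicity already raises the cost from polynomial to exponential. Their proof covers only non-adaptive testers with one-sided error. This paper studies how much of the jump remains for stronger testers and for other patterns.

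We begin with the model. A function is \emph{$\eps$-far} from a property if it differs from every function with the property on at least an $\eps$ fraction of the domain. An \emph{$\eps$-tester} accepts functions with the property, and rejects $\eps$-far functions, each with probability at least $2/3$. It is \emph{one-sided} if it never rejects a function with the property. Unless we say otherwise, testers may err on both sides. Following Canonne and Gur \cite{CG}, we measure adaptivity in rounds. An \emph{$R$-round} tester asks its queries in $R$ batches, and each batch may depend on all earlier answers. In our convention, a non-adaptive tester has one round.

\begin{definition}[$k$-monotonicity]
A function $f:\zo^n\to\zo$ is \emph{$k$-monotone} if there is no chain $x_1\prec\dots\prec x_{k+1}$ on which $f$ takes the values $1,0,1,0,\dots$ in this order.
\end{definition}

\subsection{Testing $2$-monotonicity in many rounds}

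One round of $\tilde O(\sqrt n)$ queries suffices to test monotonicity at constant distance \cite{KMS}. Our main theorem implies that a polynomial-query tester for $2$-monotonicity needs $\tilde\Omega(\sqrt n)$ \emph{rounds}.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $c>0$ such that the following holds. Let $0<\eps\le c$ and $R\ge1$, and suppose that
\[
M:=\min\left\{\Big(\frac{\sqrt n}{\eps R}\Big)^{1/5},\ (\eps\sqrt n)^{1/6}\right\}\ \ge\ \frac1c .
\]
Then every $R$-round $\eps$-tester for $k$-monotonicity on $\zo^n$ makes at least $e^{cM}$ queries.
\end{theorem}

\begin{corollary}
Fix $k\ge2$ and $0<\delta<2/5$. For testing $k$-monotonicity with two-sided error:
\begin{enumerate}[(i)]
\item at a small enough constant distance, $n^{1/2-\delta}$ rounds require $\exp(\Omega(n^{\delta/5}))$ queries;
\item at distance $n^{-1/2+\delta}$, $n^{1-2\delta}$ rounds require $\exp(\Omega(n^{\delta/6}))$ queries;
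\item at any distance $\eps$ with $(\log^7 n)/\sqrt n\le\eps\le c$, a tester making $\mathrm{poly}(n)$ queries requires $\Omega\big(\sqrt n/(\eps\log^5 n)\big)$ rounds.
\end{enumerate}
\end{corollary}

To our knowledge, no superpolynomial lower bound for $2$-monotonicity was known even for two rounds. The known bounds for adaptive testers come from a reduction from monotonicity \cite{CGGKW}, and are at most of order $\sqrt n$ at constant distance.

\paragraph{The obstacle and the construction.}
The known exponential lower bounds in this area hide a set of coordinates along which a violation can be found \cite{GKW,PRW,CDLNSa,CDLNSb}. They use either one hidden set, or one for each term of a random DNF. A few rounds of adaptivity expose this structure. The tester learns the term that it satisfies, and it learns the hidden set by probing a boundary of the function. We block these two attacks separately.

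First, we replace each term by a \emph{cell}, which is a random monotone CNF with exponentially many clauses. Staying inside a cell on a long jump requires satisfying many clauses that the tester has never tested. As a result, each round lets the tester move only a short distance within any cell.

Second, inside a cell the function depends on a sum of many majorities, each over its own hidden block of coordinates. Near a given point only a few of these majorities can be made to flip, and we let the tester see those blocks. A violation requires flipping many more. So the tester has to travel far within one cell, and this takes many rounds.

\subsection{Order patterns on the hypercube}

Let $\pi$ be a permutation of $[k]$. A \emph{copy} of $\pi$ in $f:\zo^n\to\mathbb R$ is a chain $x_1\prec\dots\prec x_k$ with $f(x_i)<f(x_j)$ whenever $\pi(i)<\pi(j)$. A function with no copy is \emph{$\pi$-free}. The patterns $(1,\dots,k)$ and $(k,\dots,1)$ are called \emph{monotone}. Patterns of length $2$ amount to monotonicity, which is testable with $O(n/\eps)$ queries \cite{CS}.

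In \cite[Section 1.4]{GKW}, three things are asked about the hypercube: whether all long enough patterns need $\exp(\Omega(\sqrt n))$ queries, whether most need $\exp(\Omega(n))$, and whether the hard patterns can be characterized.

\begin{theorem}\label{thm:patterns}
Fix a pattern $\pi$ of length $k\ge3$ and a small enough constant $\eps=\eps(k)>0$.
\begin{enumerate}[(a)]
\item If $\pi$ is not monotone, every $\eps$-tester for $\pi$-freeness makes $n^{\Omega(\sqrt n)}$ queries, with no restriction on its adaptivity.
\item If $\pi$ is monotone, every non-adaptive $\eps$-tester makes $2^{\Omega(\sqrt n)}$ queries.
\item For every $\pi$, there is a non-adaptive one-sided $\eps$-tester making $n^{O(\sqrt n)}$ queries.
\end{enumerate}
\end{theorem}

For non-adaptive testers, which are the setting of \cite{GKW}, this answers all three parts. The patterns that need $\exp(\Omega(\sqrt n))$ queries are exactly those of length at least $3$, and none needs $\exp(\Omega(n))$. For all but two patterns of each length $k\ge3$, the theorem determines the exponent up to a constant factor, with or without adaptivity and with either type of error.

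\subsection{Related work and remaining questions}

Canonne et al.\ \cite{CGGKW} introduced the testing of $k$-monotonicity and gave a $2^{\tilde O(\sqrt n)}$-query tester for $k=2$. Black \cite{Black} proved nearly tight bounds for testers that see only random samples. For monotonicity itself, Chen, Chen, Cui, Pires and Stockwell \cite{CCCPS} proved an adaptive lower bound of $n^{1/2-c}$ for every $c>0$, and $\tilde\Omega(\sqrt n)$ for constantly many rounds.

Our proofs use several earlier ideas. Dividing the cube according to which random monotone condition a point uniquely satisfies goes back to Talagrand's random DNFs \cite{Tal}, as used by Belovs and Blais \cite{BB} and by Chen, Waingarten and Xie \cite{CWX}. Giving two distant regions equal or opposite random labels is due to Pallavoor, Raskhodnikova and Waingarten \cite{PRW}. Chen, De, Li, Nadimpalli and Servedio \cite{CDLNSa,CDLNSb} combined the two to get non-adaptive $2^{\Omega(n^{1/4})}$ bounds for tolerant testing and for intersecting families. For a single round, their method should give a better exponent than Theorem~\ref{thm:main}; our contribution is the case of many rounds. Theorem~\ref{thm:patterns}(b) is a short real-valued version of the construction in \cite{PRW}.

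Pattern freeness has been studied mostly on the line \cite{NRRS,BC,NV}, where adaptive testers are far more efficient than non-adaptive ones for non-monotone patterns. Theorem~\ref{thm:patterns} shows that on the hypercube the gain for these patterns is at most polynomial. Our hard instance for part (a) is modeled on the non-adaptive lower bound for $(1,3,2)$ on the line \cite{NRRS}. Chandramouleeswaran, Newman, Pelleg and Varma \cite{CNPV} study hypergrids, and show that the distance from $\pi$-freeness can greatly exceed the number of points that must be deleted. Our upper bound accounts for this.

Our results do not settle the case of unlimited adaptivity for $2$-monotonicity. The proof of Theorem~\ref{thm:main} stops at about $\sqrt n/\eps$ rounds, where a tester has time to cross a cell.

\begin{question}
Can $2$-monotonicity be tested with $\mathrm{poly}(n/\eps)$ queries when the number of rounds is unrestricted? What is the exact adaptive complexity of the monotone patterns?
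\end{question}

\paragraph{Organization.} Section~\ref{sec:rounds} proves Theorem~\ref{thm:main}. Section~\ref{sec:pat} proves Theorem~\ref{thm:patterns} and can be read independently.

\section{Lower Bounds against Round-Limited Testers}\label{sec:rounds}

Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:tech}
For every $k\ge2$ there are $L_0,\gamma>0$ such that the following holds. Suppose that the integers $L\ge L_0$, $R\ge1$ and the real number $w$ satisfy
\begin{equation}\label{eq:params}
10^6L^6\le w\le\sqrt n,\qquad 10^6RwL^5\le n .
\end{equation}
Then there are distributions $\Dy,\Dn$ on Boolean functions on $\zo^n$ such that:
\begin{enumerate}[(i)]
\item every function drawn from $\Dy$ is $k$-monotone;
\item with probability at least $\gamma$, a function drawn from $\Dn$ is $(\gamma w/\sqrt n)$-far from $k$-monotone;
\item for every deterministic $R$-round algorithm making at most $q:=e^L$ queries, the acceptance probabilities under $\Dy$ and $\Dn$ differ by $O(e^{-2L})$.
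\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $w=\eps\sqrt n/\gamma$, which is at most $\sqrt n$ if $c\le\gamma$. Let $L$ be the largest integer satisfying \eqref{eq:params}, so that $L=\Omega_k(M)$. Running $O_k(1)$ copies of a tester in parallel reduces its error to $\gamma/4$ without adding rounds. By (i) and (ii), the acceptance probabilities of the new tester under $\Dy$ and $\Dn$ differ by at least $\gamma/2$. The same holds for some fixing of its coins. If $c$ is small enough, then $L$ is large, and (iii) shows that the new tester makes more than $e^L$ queries.
\end{proof}

We use two standard facts.

\begin{fact}[Harris \cite{Harris}]\label{fact:harris}
For finitely many independent bits, an increasing event and a decreasing event are non-positively correlated.
\end{fact}

\begin{fact}[Chernoff]\label{fact:tail}
If $X$ is a sum of independent indicators and $\E X\le L$, then $\Pr[X\ge8L]\le(e/8)^{8L}\le e^{-8L}$.
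\end{fact}

Throughout this section, $L$ is large in terms of $k$. We write $|x|$ for Hamming weight and set
\[
j=\lfloor k/2\rfloor,\qquad K=2j+2,\qquad \cB=\{x\in\zo^n:\ \big||x|-n/2\big|\le w\}.
\]
We call $\cB$ the \emph{band}. Note that $K\ge\max\{4,k+1\}$.

\subsection{The hard distributions}

\subsubsection{Cells}

Let
\[
\mu=4L,\qquad N=\lceil e^\mu\rceil,\qquad t=\Big\lfloor\frac n{16Lw}\Big\rfloor,\qquad B=\frac{8Ln}t .
\]
By \eqref{eq:params} we have $t\ge n/(32Lw)$, so $4w\le B\le256L^2w$.

A \emph{clause} is a tuple in $[n]^t$. A point $x$ \emph{falsifies} it if $x_i=0$ for every entry $i$ of the tuple. Let $\cC(x)$ be the set of clauses that $x$ falsifies. For each $\ell\in[N]$, form a formula $\Phi_\ell$ by including every clause independently with probability $1-\exp(-\mu(2/n)^t)$. The \emph{cell} $U_\ell$ is the set of points that falsify no clause of $\Phi_\ell$. It is closed upward.

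For a set $\mathcal S$ of clauses, put $m(\mathcal S)=\mu(2/n)^t|\mathcal S|$. Then $\Phi_\ell$ avoids $\mathcal S$ with probability $e^{-m(\mathcal S)}$. We write $m(x)=m(\cC(x))$, so that $\Pr[x\in U_\ell]=e^{-m(x)}$.

\begin{claim}\label{cl:mass}
Let $x,y\in\cB$. Then $|m(y)-\mu|\le1$. If the Hamming distance between $x$ and $y$ exceeds $B$, then $m(\cC(x)\cap\cC(y))\le e^{-2L}m(y)$.
\end{claim}

\begin{proof}
We have $m(y)=\mu(1-\theta)^t$ for $\theta=(2|y|-n)/n$, and $t|\theta|\le1/(2\mu)$. This gives the first statement. For the second, the weights of $x$ and $y$ differ by at most $2w$. Hence at least $(B-2w)/2\ge B/4$ coordinates have $x_i=1$ and $y_i=0$. The fraction of clauses in $\cC(y)$ that avoid all these coordinates is at most $(1-B/(4n))^t\le e^{-2L}$.
\end{proof}

\subsubsection{A sum of majorities}

Let $b=400L^4+1$ and $a=L^2b$. By \eqref{eq:params}, $a\le w/2$. Divide the positions $1,\dots,a$ into $L^2$ \emph{blocks} of size $b$. For $u\in\zo^a$, let $Z(u)$ be the number of blocks with majority $1$ minus the number with majority $0$. The function $Z$ is non-decreasing.

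Let $\eta=6K/\sqrt a$ and $\rho=2KL$. For $i\in[K]$, let $z_i$ be the mean of $Z$ when the bits are independent and equal to $1$ with probability $1/2+i\eta$. The $i$th \emph{zone} is the interval $I_i=[z_i-\rho,z_i+\rho]$.

\begin{claim}\label{cl:zones}
We have $z_{i+1}-z_i\ge3\rho$ for all $i<K$. In particular, the zones are disjoint, and $I_1$ and $I_3$ are at distance at least $32L$.
\end{claim}

\begin{proof}
Write $b=2s+1$. Let $g(\beta)$ be the mean of the $\pm1$-valued majority of $b$ independent bits, each equal to $1$ with probability $1/2+\beta$. For $\beta^2b\le1/8$,
\[
g'(\beta)=2b\binom{2s}{s}4^{-s}(1-4\beta^2)^s\ \ge\ \frac{2b}{\sqrt{2b}}\cdot\frac34\ \ge\ \sqrt b .
\]
This range contains $[0,K\eta]$, since $(K\eta)^2b=36K^4/L^2$. So $z_{i+1}-z_i\ge L^2\eta\sqrt b=3\rho$. The distance between $I_1$ and $I_3$ is then at least $4\rho\ge32L$.
\end{proof}

\begin{claim}\label{cl:gadget}
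There are $\Omega_k(2^a)$ pairwise disjoint chains $u_1\prec\dots\prec u_K$ in $\zo^a$ with $Z(u_i)\in I_i$ for all $i$.
\end{claim}

\begin{proof}
Draw $\xi_1,\dots,\xi_a$ independently and uniformly from $[0,1]$. Let $u_i$ have a $1$ in position $p$ exactly when $\xi_p\le1/2+i\eta$. Then $u_1\preceq\dots\preceq u_K$. The variance of $Z(u_i)$ is at most $L^2$, and that of $|u_i|$ is at most $a/4$. By Chebyshev's inequality, each of the $2K$ conditions
\[
Z(u_i)\in I_i,\qquad |u_i|\le a/2+7K^2\sqrt a
\]
fails with probability at most $1/(4K^2)$. So all of them hold with probability at least $1/2$.

If $|u|\le a/2+7K^2\sqrt a$, then
\[
2^a\Pr[u_i=u]\le\Big(\frac{1+2i\eta}{1-2i\eta}\Big)^{7K^2\sqrt a}\le\exp(35K^2 i\eta\sqrt a)\le e^{210K^4}.
\]
Take a maximal family of disjoint chains as in the claim, and let $W$ be its union. Whenever the $2K$ conditions hold, the random chain meets $W$. Therefore $1/2\le Ke^{210K^4}|W|2^{-a}$, and the family has $|W|/K=\Omega_k(2^a)$ members.
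\end{proof}

\subsubsection{The functions}

For each $\ell\in[N]$, choose an independent uniformly random map $\sigma_\ell:[a]\to[n]$, and put
\[
Z_\ell(x)=Z(x_{\sigma_\ell(1)},\dots,x_{\sigma_\ell(a)}).
\]
Also choose an independent uniform bit $\alpha_\ell$. The two distributions differ only in a second bit:
\[
\beta_\ell=1-\alpha_\ell\quad\text{under }\Dy,\qquad\qquad\beta_\ell=\alpha_\ell\quad\text{under }\Dn .
\]
Set $f(x)=0$ unless $x$ lies in the band and in exactly one cell. If $x\in\cB$ lies in $U_\ell$ and in no other cell, set
\begin{equation}\label{eq:f}
f(x)=\begin{cases}
\alpha_\ell&\text{if }Z_\ell(x)\in I_1,\\
\beta_\ell&\text{if }Z_\ell(x)\in I_3,\\
1&\text{if }Z_\ell(x)\in I_i\text{ for an odd }i\ge5,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{claim}\label{cl:yes}
Every $f$ drawn from $\Dy$ is $k$-monotone.
\end{claim}

\begin{proof}
A chain that violates $k$-monotonicity contains $j+1$ ones, with a zero between each consecutive pair. Let $x$ and $y$ be its first and last ones, and let $U_\ell$ be the cell containing $x$. Cells are closed upward, so $U_\ell$ is also the only cell containing $y$. Hence every point between $x$ and $y$ lies in the band, in $U_\ell$, and in no other cell.

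On this part of the chain, $f$ is given by \eqref{eq:f} and $Z_\ell$ is non-decreasing. Zones are intervals, so two ones separated by a zero lie in different zones. Under $\Dy$, only $j$ zones of a cell carry the value $1$, which is a contradiction.
\end{proof}

\begin{claim}\label{cl:no}
With probability $\Omega_k(1)$, a function drawn from $\Dn$ is $\Omega_k(w/\sqrt n)$-far from $k$-monotone.
\end{claim}

\begin{proof}
Call $\ell$ \emph{good} if $\sigma_\ell$ is injective and $\alpha_\ell=1$. Since $a^2\le n/4$, each $\ell$ is good with probability at least $1/4$.

For a good $\ell$, place a chain from Claim~\ref{cl:gadget} on the coordinates $\sigma_\ell(1),\dots,\sigma_\ell(a)$. Fill the other coordinates with any fixed string whose weight is within $w/2$ of $(n-a)/2$. There are $\Omega(w2^{n-a}/\sqrt n)$ such strings. We obtain $\Omega_k(w2^n/\sqrt n)$ disjoint chains $x_1\prec\dots\prec x_K$, and they all lie in $\cB$ because $a\le w/2$.

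Call such a chain \emph{live} if $x_1\in U_\ell$ and $x_K$ lies in no cell other than $U_\ell$. The cells are independent of the maps and bits. By Claim~\ref{cl:mass}, a chain is live with probability at least
\[
e^{-\mu-1}(1-e^{1-\mu})^N=\Omega(1/N).
\]
Every point of a live chain lies in $U_\ell$ and in no other cell. It follows that $f$ alternates $1,0,\dots,1,0$ along the chain, and that live chains for different $\ell$ are disjoint.

The number $X$ of live chains thus has $\E X=\Omega_k(w2^n/\sqrt n)$. Also $X\le|\cB|=O(w2^n/\sqrt n)$ always. So $X\ge\E X/2$ with probability $\Omega_k(1)$. Since $K\ge k+1$, a $k$-monotone function differs from $f$ on every live chain.
\end{proof}

\subsection{The hard distributions vs.\ an $R$-round tester}

It remains to prove part (iii) of Theorem~\ref{thm:tech}. Fix a deterministic $R$-round algorithm making at most $q=e^L$ queries. We may assume that all its queries lie in $\cB$, and that the queries within each round are ordered. A query \emph{hits} $\ell$ if it lies in $U_\ell$. Let $E$ be the event that, for some $\ell$, two queries $x,y$ hit $\ell$ and satisfy $Z_\ell(x)\in I_1$ and $Z_\ell(y)\in I_3$.

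Fix the cells and the maps $\sigma_\ell$. A transcript for which $E$ does not occur involves at most one of $\alpha_\ell,\beta_\ell$ for each $\ell$. Such bits are independent and uniform under both distributions, so the transcript has the same probability under both. The acceptance probabilities therefore differ by at most $\Pr_{\Dn}[E]$. We show that $\Pr[E]=O(e^{-2L})$ for every fixed choice of the bits $\alpha_\ell,\beta_\ell$.

\paragraph{The frozen run.}
We analyze a run with modified answers. The \emph{anchor} of $\ell$ is the first query $x^\ell$ that hits $\ell$, if there is one. A block is \emph{exposed} for $\ell$ if the number of its positions $p$ with $x^\ell_{\sigma_\ell(p)}=1$ is within $8L$ of $b/2$. For a query $y$ that hits $\ell$, define $\tilde Z_\ell(y)$ in the same way as $Z_\ell(y)$, except that the majority of each unexposed block is evaluated at $x^\ell$ instead of $y$.

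In the \emph{frozen run}, queries are answered by the rule for $f$ with $\tilde Z_\ell$ in place of $Z_\ell$. Let $H$ be the number of cells hit in this run. The next claim says that each round allows only a short move within a cell.

\begin{claim}\label{cl:local}
In the frozen run, $\E H\le6q$. Moreover, with probability $1-O(e^{-2L})$, every query that hits a cell $\ell$ is within distance $RB$ of the anchor $x^\ell$.
\end{claim}

\begin{proof}
Fix all the maps $\sigma_\ell$. Each answer is then determined by which cells contain the queries asked so far. Condition on this membership information for all queries before a given round. This fixes the queries of the round, and it leaves the formulas $\Phi_\ell$ independent.

Let $S_\ell$ be the set of earlier queries that hit $\ell$. The conditioning says two things about $\Phi_\ell$. First, it avoids $\bigcup_{x\in S_\ell}\cC(x)$. Second, it meets $\cC(x)$ for every other earlier query $x$. Given the first condition, the remaining clauses are still included independently, and the second condition is an increasing event in them. By Fact~\ref{fact:harris}, every set $Y$ of queries of the current round satisfies
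\begin{equation}\label{eq:harris}
\Pr[Y\subseteq U_\ell\mid\text{earlier rounds}]\le\exp\Big(-m\Big(\bigcup_{y\in Y}\cC(y)\setminus\bigcup_{x\in S_\ell}\cC(x)\Big)\Big).
\end{equation}
We apply \eqref{eq:harris} and Claim~\ref{cl:mass} in three cases.
\begin{enumerate}
\item If $S_\ell=\emptyset$, a query hits $\ell$ with probability at most $e^{1-\mu}$. So each query hits at most $Ne^{1-\mu}\le6$ new cells in expectation, and $\E H\le6q$.
\item If $S_\ell=\emptyset$, two queries of the round at distance more than $B$ both hit $\ell$ with probability at most $\exp(-(\mu-1)(2-e^{-2L}))\le e^{3-2\mu}$. Over all rounds, pairs and cells, this sums to at most $q^2Ne^{3-2\mu}=O(e^{-2L})$.
\item If $S_\ell\ne\emptyset$, a query at distance more than $B$ from every point of $S_\ell$ hits $\ell$ with probability at most $\exp(-(\mu-1)(1-qe^{-2L}))\le e^{2-\mu}$. Over all queries and all previously hit cells, this sums to at most $q\,\E[H]\,e^{2-\mu}=O(e^{-2L})$.
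\end{enumerate}
Suppose that none of the events in cases 2 and 3 occurs. In the first round that hits $\ell$, all hits are within distance $B$ of the anchor. In each later round, every hit is within distance $B$ of a hit from an earlier round. The claim follows by induction on the round.
\end{proof}

We next show that the unexposed majorities do not change near the anchor.

\begin{claim}\label{cl:blocks}
With probability $1-O(e^{-2L})$, the following hold in the frozen run for every cell $\ell$ that is hit.
\begin{enumerate}[(i)]
\item Fewer than $8L$ blocks are exposed for $\ell$.
\item Every query $y$ that hits $\ell$ and is within distance $RB$ of $x^\ell$ has $\tilde Z_\ell(y)=Z_\ell(y)$.
\end{enumerate}
\end{claim}

\begin{proof}
This time fix the cells, and reveal the maps $\sigma_\ell$ only as the run needs them. Nothing about $\sigma_\ell$ is needed before $x^\ell$ is determined. At that moment, reveal the bits $x^\ell_{\sigma_\ell(p)}$ for all $p\in[a]$, and then reveal $\sigma_\ell(p)$ for all $p$ in exposed blocks. This determines $\tilde Z_\ell$, so the run never needs anything more about $\sigma_\ell$.

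The revealed bits are independent, and each equals $1$ with probability $|x^\ell|/n\in[0.49,0.51]$. For large $b$, the weight of a block takes any given value with probability at most $1/\sqrt b$. Each block is therefore exposed independently with probability at most $16L/\sqrt b\le1/L$. The expected number of exposed blocks is at most $L$. By Fact~\ref{fact:tail}, part (i) fails for some cell with probability at most $\E[H]e^{-8L}$.

Now condition on everything revealed during the entire run. For positions $p$ in unexposed blocks, the values $\sigma_\ell(p)$ are independent. Each is uniform among the coordinates where $x^\ell$ has the revealed bit, and there are at least $n/3$ of these. Let $y$ be a query within distance $RB$ of $x^\ell$. In a fixed unexposed block, the expected number of positions $p$ with $y_{\sigma_\ell(p)}\ne x^\ell_{\sigma_\ell(p)}$ is at most
\[
\frac{3bRB}n\le\frac{3\cdot401L^4\cdot256RL^2w}n\le L,
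\]
by \eqref{eq:params}. The majority of this block can change only if more than $8L$ positions change. By Fact~\ref{fact:tail}, this has probability at most $e^{-8L}$. A union bound over hit cells, blocks and queries shows that (ii) fails with probability at most $\E[H]L^2qe^{-8L}$. Since $\E H\le6q$, both failure probabilities are $O(e^{-2L})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Parts (i) and (ii) are Claims~\ref{cl:yes} and~\ref{cl:no}. For (iii), suppose that the conclusions of Claims~\ref{cl:local} and~\ref{cl:blocks} hold, which happens with probability $1-O(e^{-2L})$. Then $\tilde Z_\ell(y)=Z_\ell(y)$ whenever a query $y$ hits $\ell$. All answers in the frozen run are thus correct, and the frozen run coincides with the true run.

For two queries that hit $\ell$, the values of $Z_\ell$ differ only through exposed blocks, and hence by less than $16L$. By Claim~\ref{cl:zones}, they cannot lie one in $I_1$ and one in $I_3$. So $E$ does not occur.
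\end{proof}

\section{Lower and Upper Bounds for Order Patterns}\label{sec:pat}

We prove the three parts of Theorem~\ref{thm:patterns} in turn. Complementing the input reverses the positions of a pattern, and negating the output reverses its values. Neither operation changes the query complexity. We also use that a function with $\eps2^n$ disjoint copies of $\pi$ is $\eps$-far from $\pi$-free.

\subsection{Non-monotone patterns}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}(a)]
Since $\pi^{-1}$ is not monotone, there is a value $v$ such that the position of $v+1$ is not between the positions of $v$ and $v+2$. Write $p_i=\pi^{-1}(v+i)$. By the two symmetries, we may assume that $p_0<p_2<p_1$. These three entries then form the pattern $(1,3,2)$.

Let $m=n-k+1$, and write points as $(u,y)\in\zo^{k-1}\times\zo^m$. Put $s(u)=|u|+1\in[k]$ and $h(y)=|y|-m/2$. Given a labeling $\nu:\zo^m\to\{0,\dots,2^m-1\}$, define
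\[
g(u,y)=|h(y)|+\frac{3\nu(y)+d(u,y)}{3\cdot2^m},\qquad
d(u,y)=\begin{cases}0&\text{if }h(y)<0\text{ and }s(u)<p_2,\\ 2&\text{if }h(y)<0\text{ and }s(u)\ge p_2,\\ 1&\text{if }h(y)\ge0.\end{cases}
\]
The fraction in $g$ lies in $[0,1)$, and any two values of $|h|$ differ by an integer. Let
\[
f(u,y)=\begin{cases}v+g(u,y)/(m+2)&\text{if }s(u)\in\{p_0,p_1,p_2\},\\ \pi(s(u))&\text{otherwise.}\end{cases}
\]

\emph{Yes-instances.} Let $\nu$ be a uniformly random bijection. We claim that $f$ is $\pi$-free. The function $f$ takes at most $v-1$ distinct values below $v$, and at most $k-v-2$ distinct values that are $v+1$ or larger. In any copy of $\pi$, the entries of ranks $v,v+1,v+2$ therefore have values in $[v,v+1)$. They give a chain $x_1\prec x_2\prec x_3$ with $g(x_1)<g(x_3)<g(x_2)$. Write $x_i=(u_i,y_i)$.

If $h(y_2)\ge0$, then either $y_3=y_2$ and $g(x_3)=g(x_2)$, or $h(y_3)>h(y_2)$ and $g(x_3)>g(x_2)$. Both are impossible, so $h(y_2)<0$. If $y_1\ne y_2$, then $|h(y_1)|>|h(y_2)|$ and $g(x_1)>g(x_2)$, which is also impossible. So $y_1=y_2$, $d(x_1)=0$ and $d(x_2)=2$. For $g(x_3)$ to lie strictly between these two values, we need $\nu(y_3)=\nu(y_1)$ and $d(x_3)=1$. The latter gives $h(y_3)\ge0$, so $y_3\ne y_1$. This contradicts the injectivity of $\nu$.

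\emph{No-instances.} For each level $h=\tau$ with $\sqrt m\le\tau\le2\sqrt m$, the comparability graph between the levels $h=-\tau$ and $h=\tau$ is regular and bipartite. Fix a perfect matching in each of these graphs, and apply one uniformly random permutation of the $m$ coordinates to all the matchings. Draw $\nu$ as before, and then reset $\nu(z):=\nu(y)$ for every matched pair $y\prec z$.

Fix a chain $u_1\prec\dots\prec u_k$ in $\zo^{k-1}$. For a matched pair $y\prec z$, the points $(u_i,y)$ with $i<p_1$, followed by the points $(u_i,z)$ with $i\ge p_1$, form a copy of $\pi$. These copies are disjoint, and there are $\Omega(2^m)=\Omega_k(2^n)$ of them. So every no-instance is $\Omega_k(1)$-far from $\pi$-free.

\emph{Indistinguishability.} Let a deterministic algorithm make $q$ adaptive queries directly to $\nu$. This is at least as informative as querying $f$. Fix the matchings. Until both ends of a matched pair are queried, each new answer is uniform among the unused labels, under both distributions. The advantage of the algorithm is therefore at most the probability that its run on a yes-instance queries both ends of a matched pair.

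That run is independent of the matchings. The partner of a fixed point with $h=-\tau$ is uniform among
\[
\binom{m/2+\tau}{2\tau}\ge\Big(\frac m{4\tau}\Big)^{2\tau}\ge\Big(\frac{\sqrt m}8\Big)^{2\sqrt m}
\]
points. The advantage is at most $q^2(\sqrt m/8)^{-2\sqrt m}$, and so $q=n^{\Omega(\sqrt n)}$.
\end{proof}

\subsection{Monotone patterns}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}(b)]
We may assume that $\pi=(k,\dots,1)$. Put each coordinate into a set $C$ independently with probability $1/2$, and let $A=[n]\setminus C$. Let $r=\lceil\sqrt n\rceil$ and $h_0=\lceil|A|/2\rceil$, and define
\[
s(x)=\min\big\{k,\ \max\{1,\ 1+\lfloor(|x_A|-h_0)/r\rfloor\}\big\}.
\]
For each string $x_C$, draw an independent uniform bit $\alpha(x_C)$. Set $\beta=1-\alpha$ for yes-instances and $\beta=\alpha$ for no-instances. Let
\[
f(x)=|x_C|+\frac{\varphi(x)}k,\qquad
\varphi(x)=\begin{cases}k-2+\alpha(x_C)&\text{if }s(x)=1,\\ k-s(x)&\text{if }1<s(x)<k,\\ 1-\beta(x_C)&\text{if }s(x)=k.\end{cases}
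\]

Since $0\le\varphi/k<1$, the string $x_C$ is constant along any chain on which $f$ strictly decreases. On the subcube with a given $x_C$, the function $f$ takes at most $k-2+\alpha+\beta$ values. Yes-instances are therefore $\pi$-free.

In a no-instance, with probability $1-o(1)$, both $|A|$ and $|C|$ are at least $n/3$ and at least a third of these subcubes have $\alpha=\beta=1$. Partition each such subcube into symmetric chains \cite{BTK}. Exactly $\binom{|A|}{h_0+kr}=\Omega_k(2^{|A|}/\sqrt n)$ of the chains pass through all the levels $h_0,\dots,h_0+kr$. Each of them contains $r$ disjoint copies of $\pi$. So $f$ is $\Omega_k(1)$-far from $\pi$-free.

Fix $q$ non-adaptive queries. Given $C$, the answers have the same distribution in both cases unless two queries satisfy $x_C=y_C$, $s(x)=1$ and $s(y)=k$. Such queries differ in at least $r$ coordinates, all of which lie in $A$. For a fixed pair, this has probability at most $2^{-r}$. The advantage is at most $q^22^{-r}$, and so $q=2^{\Omega(\sqrt n)}$.
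\end{proof}

\subsection{A tester for every pattern}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}(c)]
Let $h=\lceil\sqrt{n\ln(4/\eps)}\rceil$, and let $X$ be the set of points with weight within $h$ of $n/2$. By Hoeffding's inequality, $X$ omits at most an $\eps/2$ fraction of the cube. For each $x\in X$, at most $\Delta=(n+1)^{2h}$ points $y\in X$ satisfy $y\succeq x$.

The tester draws $\lceil4\Delta/\eps\rceil$ uniform points. For each drawn point $x\in X$, it queries every $y\in X$ with $y\succeq x$. It rejects exactly when it sees a copy of $\pi$. This tester is non-adaptive and one-sided, and it makes $n^{O(\sqrt n)}$ queries for constant $\eps$.

Let $D$ be the set of first points of copies that lie inside $X$. If $|D|\ge\eps2^n/(2\Delta)$, the tester rejects with probability at least $1-e^{-2}$. We show that otherwise $f$ is not $\eps$-far from $\pi$-free.

Let $W$ be the upward closure of $D$, together with all points of weight above $n/2+h$. Let $V$ be the set of points of weight below $n/2-h$. These sets are disjoint, and
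\[
|V\cup W|\le\eps2^{n-1}+\Delta|D|<\eps2^n .
\]
Choose $T>\max|f|$ and modify $f$ as follows. On $W$, assign $T$ if $\pi(k)\ne k$, and $-T$ otherwise. On $V$, assign $-T$ if $\pi(1)\ne1$, and $T$ otherwise.

Consider a copy of $\pi$ in the modified function. If it meets $W$, then its last point lies in $W$, because $W$ is closed upward. That point has the largest value in the copy when $\pi(k)\ne k$, and the smallest when $\pi(k)=k$. Both cases are impossible. In the same way, the copy cannot meet $V$, because its first point would then lie in $V$. So the copy lies in $X\setminus W$, where $f$ is unchanged. Its first point then belongs to $D\subseteq W$, a contradiction. The modified function is therefore $\pi$-free.
\end{proof}

\end{document}
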